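\documentclass[aps,prd,onecolumn,showpacs,floatfix]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\gE}{\gamma_{\rm E}}

\begin{document}

\title{Finite neutrino self-energy in $\theta$-exact noncommutative gauge theory for arbitrary $\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $\theta$-exact Seiberg-Witten (SW) map for the neutrino of noncommutative (NC) $\rm U_\star(1)$ gauge theory and obtain its off-shell one-loop self-energy in closed form, for any mass and any $\theta^{\mu\nu}$. The neutrino-photon interaction is left intact. For a massless neutrino the result contains neither an ultraviolet (UV) divergence nor an ultraviolet/infrared (UV/IR) mixing term, whatever the rank of $\theta$, and it vanishes in both limits $\theta\to0$ and $\theta p\to0$. It remains finite when dimensional regularization is replaced by a gauge invariant cutoff. The propagator has a K\"all\'en-Lehmann representation with an explicit positive density, and the scale-independent superluminal modes found with the standard map are absent. For a massive neutrino a UV/IR logarithm appears in the pole mass, where a change of SW map cannot remove it.
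\end{abstract}

\pacs{11.10.Nx; 11.15.-q; 13.15.+g; 14.60.Pq}
\maketitle

\section{Introduction}

Noncommuting coordinates were introduced in the hope of softening the divergences of quantum field theory \cite{Snyder}. Perturbation theory showed otherwise. Planar graphs diverge as before \cite{Filk}, and nonplanar graphs turn UV divergences into singularities at small momentum, an effect known as UV/IR mixing \cite{MVS,MST}. These theories, which also arise from strings \cite{SW}, are built on the Moyal-Weyl product
\begin{equation}
e^{iqx}\star e^{ikx}=e^{-\frac i2 q_\mu\theta^{\mu\nu}k_\nu}\,e^{i(q+k)x},\qquad
[x^\mu\stackrel{\star}{,}x^\nu]=i\theta^{\mu\nu},\qquad |\theta^{\mu\nu}|\sim\Lambda_{\rm NC}^{-2}.
\label{star}
\end{equation}

The SW map \cite{SW,MSSW} expresses NC fields through fields with ordinary gauge transformations. It allows a neutrino to couple directly to the photon \cite{STWR}, and it can be expanded in the coupling while $\theta$ is kept exact \cite{MW,SY}. The one-loop neutrino self-energy of this $\theta$-exact model was computed by Horvat, Ilakovac, Schupp, Trampeti\'c and You \cite{HITY,HISTY} and is the central result of \cite{T}. It has a nonlocal UV divergence and a UV/IR logarithm. Both drop out for a special $\theta$ of rank two, but the remainder is singular as $\theta p\to0$ and leads to superluminal modes. It was conjectured in \cite{T} that the freedom in the SW map could cure the last problem.

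Later work settled neighbouring questions. A parameter $\kappa_f$ was added to the neutrino-photon vertex in \cite{Self}. For $\theta$ of full rank the divergences cancel only at $\kappa_f=0$, where the on-shell coupling and the whole self-energy vanish. Supersymmetry cancels the quadratic IR singularities but leaves nonlocal UV poles and logarithms \cite{MTY1}. Martin, Trampeti\'c and You proved that mapped and unmapped (super) Yang-Mills theories have the same on-shell effective action, so that the nonlocal poles are off-shell effects \cite{MTY2}. To our knowledge no map is known that keeps the interaction and makes the off-shell neutrino two-point function finite for general $\theta$.

Our construction uses two known ideas. The first is that open Wilson lines give gauge invariant operators \cite{IIKK,GHI} and invert the SW map \cite{MW,Liu,OO}. Their correlators were studied at large momentum in \cite{GHI,RV}. The closest computation is Zahn's one-loop study of the dressed photon field strength \cite{Zahn}, which required normal ordering of the line and, even with supersymmetry, left a momentum-dependent normalization. The second idea is to use the freedom of the map against divergences \cite{Bichl}. In particular, tadpoles from second-order terms were used in \cite{HTY} to cancel the quadratic IR singularity of the photon.

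In this work we give an explicit map, Eqs.~(\ref{chi0}) and (\ref{chi}), with fixed rational coefficients. It yields the massless self-energy (\ref{main}), which is finite for every $\theta$ and has smooth commutative and pointlike limits. We then determine the dispersion relation and show that UV/IR mixing can be removed from the one-loop neutrino propagator if and only if the neutrino is massless.

\section{Neutrino physics motivation}

A neutral particle of momentum $p$ behaves in NC gauge theory as a dipole of length $|\theta p|$ \cite{BS}. For cosmogenic neutrinos of $10^{10}$--$10^{11}$ GeV the expansion in $\theta$ fails, so bounds on $\Lambda_{\rm NC}$ rest on the $\theta$-exact model \cite{HKT,T}. It therefore matters whether neutrinos propagate sensibly in that model.

With the standard map, the divergent part of the massless self-energy in $D=4-\epsilon$ dimensions is \cite{HISTY,T}
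\begin{equation}
\Sigma^{\rm std}_{\rm div}=-\frac{e^2}{(4\pi)^2}\,\slashed p\,p^2
\left(\frac{\tr\,\theta\theta}{(\theta p)^2}+2\frac{(\theta\theta p)^2}{(\theta p)^4}\right)
\left(\frac2\epsilon+\ln\mu^2(\theta p)^2\right).
\label{old}
\end{equation}
It vanishes when only $\theta^{12}=-\theta^{21}=\Lambda_{\rm NC}^{-2}$ is nonzero. The finite part then contains $p^2/p_r^2$, where $p_r^2=p_1^2+p_2^2$, and does not tend to zero with $\theta$. The resummed Minkowski propagator acquires additional poles at
\begin{equation}
p^2\simeq(859\pm59)\,p_r^2\quad\text{(low energy)},\qquad
p_0^2\simeq p_3^2\pm2ip_r^2\quad\text{(high energy)}.
\label{oldpoles}
\end{equation}
The first pair would travel at up to about thirty times the speed of light, however large $\Lambda_{\rm NC}$ is. We shall remove (\ref{old}), the singularity at $p_r=0$ and the poles (\ref{oldpoles}) together.

\section{Covariant $\theta$-exact ${\rm U_\star(1)}$ model}

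We work in Euclidean space, with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. The action is that of \cite{T} with a mass term added:
\begin{equation}
S=\int \frac14F_{\mu\nu}\star F_{\mu\nu}+\overline\Psi\star(\slashed D+m)\Psi,\qquad
D_\mu\Psi=\partial_\mu\Psi-ie[A_\mu\stackrel{\star}{,}\Psi].
\label{action}
\end{equation}
It is invariant under $\delta A_\mu=D_\mu\Lambda$, $\delta\Psi=ie[\Lambda\stackrel{\star}{,}\Psi]$. For the gauge field we keep the usual $\theta$-exact map $A_\mu[a]=a_\mu+O(ea^2)$ \cite{SY}, and write $f_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu$. Only the map for the neutrino is new. Throughout,
\begin{equation}
n^\mu=\theta^{\mu\nu}p_\nu,\quad z=q\cdot n,\quad k=p-q,\qquad
F=\frac{\sin(z/2)}{z/2},\quad F^2=2\int_0^1du\,(1-u)\cos uz,
\label{notation}
\end{equation}
and $\int_q=\int d^Dq/(2\pi)^D$, with a factor $\mu^\epsilon$ understood in loops. The only property of $n$ used in the loop integrals is $n\cdot p=0$, which holds for every $\theta$.

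The covariant coordinate $Y^\mu=x^\mu+e\theta^{\mu\nu}A_\nu$ transforms like $\Psi$ \cite{MSSW}. By cyclicity of the integral, the open Wilson line operator \cite{IIKK,GHI}
\begin{equation}
\chi_0(p)=\int d^Dx\,\Psi\star e_\star^{-ipY}
=\int d^Dx\,\Psi\star e^{-ipx}\star{\rm P}_\star\exp\Big(ie\int_0^1dt\;n\cdot A(x+tn)\Big)
\label{chi0}
\end{equation}
is gauge invariant. Using (\ref{star}), its expansion begins
\begin{equation}
\chi_0(p)=\Psi(p)+ie\int_q F\;n\cdot A(q)\,\Psi(k)+O(e^2).
\label{chi01}
\end{equation}
We define the commutative neutrino field by
\begin{align}
\chi(p)&=\chi_0(p)+e^2n^2\int_0^1du\,w(u)\int d^Dx\,e^{-ipx}\,
n_\mu f_{\mu\rho}\big(x+\tfrac u2n\big)\,n_\nu f_{\nu\rho}\big(x-\tfrac u2n\big)\,\chi_0(x),
\nonumber\\
w(u)&=-\frac{u^2}{3}+\frac{u^3}{8}-\frac{u^4}{16},
\label{chi}
\end{align}
and $\overline\chi$ by the conjugate expression.

These equations define an SW map to all orders. They have the form $\chi=L[a]\Psi$ with $L=1+O(e)$, so $L$ is invertible as a power series in $e$. An ordinary gauge transformation of $a_\mu$ induces an NC transformation of $A_\mu[a]$ with some parameter $\Lambda$. Since $\chi_0$ and $f_{\mu\nu}$ are invariant, $(\delta L)\Psi+ieL[\Lambda\stackrel{\star}{,}\Psi]=0$. Hence $\Psi=L^{-1}\chi$ satisfies $\delta\Psi=ie[\Lambda\stackrel{\star}{,}\Psi]$ when $\delta\chi=0$, which is the SW condition for a neutral field. The kernels of $L$ are entire in $\theta$ and in the momenta, each order in $\theta$ is local, and $L=1$ at $\theta=0$.

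To first order the map reads
\begin{equation}
\Psi=\chi-e\,\theta^{\mu\nu}a_\mu\star_2\partial_\nu\chi+\frac e2\,\theta^{\mu\nu}f_{\mu\nu}\star_2\chi+O(e^2),
\label{map1}
\end{equation}
where $\star_2$ is the product with kernel $F$. The standard map lacks the third term. The two maps differ by a gauge invariant field redefinition and describe the same action (\ref{action}).

\section{Quantum properties: neutrino self-energy}

\subsection{Reduction to one integral}

Let $Q_p=i\slashed p+m$, and write the propagator of $\chi$ as $\mathcal S=(Q_p+\Sigma)^{-1}$. Thus $\Sigma$ is the sum of the bubble and tadpole graphs of the mapped action. In an external field $a_\mu$ the propagator of $\chi$ is $L(\slashed D+m)^{-1}\overline L$. To order $e^2$ we need only average this expression with the free photon propagator $D_{\mu\nu}(q)$, which is symmetric and even in $q$. Indeed, the photon self-coupling, the fermion determinant and the nonlinear part of $A[a]$ enter at this order only through $\langle A_\mu\rangle$, and this vanishes because no vector can be built from $\theta^{\mu\nu}$.

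In momentum space $(\slashed D+m)\Psi=Q_p\Psi(p)-e\int_qzF\slashed A(q)\Psi(k)$. A photon attached either to this vertex or to the line (\ref{chi01}) therefore gives $eFQ_p^{-1}U_\mu$ at the $\chi$ end and $-eFU_\nu Q_p^{-1}$ at the $\overline\chi$ end, where
\begin{equation}
U_\mu=z\gamma_\mu+in_\mu Q_p=V_\mu+in_\mu Q_k,\qquad V_\mu=z\gamma_\mu-n_\mu\slashed q .
\end{equation}
Contracting two photons on one Wilson line multiplies the field by $1-\frac{e^2}2\int_qF^2n_\mu n_\nu D_{\mu\nu}$. Contracting the two field strengths in (\ref{chi}) multiplies it by $1+e^2\zeta$, with
\begin{equation}
\zeta=n^2\int_0^1du\,w(u)\int_q e^{iuz}\,\frac{(D-2)z^2+n^2q^2}{q^2}.
\label{zeta}
\end{equation}
Both factors occur once at each end. The sum of all terms is
\begin{equation}
\frac{\Sigma}{e^2}=\int_qF^2D_{\mu\nu}\left(U_\mu Q_k^{-1}U_\nu+n_\mu n_\nu Q_p\right)-2\zeta Q_p .
\end{equation}
The bracket equals $V_\mu Q_k^{-1}V_\nu+in_\mu V_\nu+iV_\mu n_\nu+in_\mu n_\nu\slashed q$. Its last three terms are odd in $q$ and integrate to zero. Since $q_\mu V_\mu=0$, the rest does not depend on the gauge:
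\begin{equation}
\Sigma=\Sigma_0-2e^2\zeta\,Q_p,\qquad
\Sigma_0=e^2\int_qF^2\,\frac{V_\mu(-i\slashed k+m)V_\mu}{q^2\,(k^2+m^2)} .
\label{Sigma0}
\end{equation}
Here $\theta$ appears only through $n$, so the structures $\tr\,\theta\theta$ and $\theta\theta p$ of (\ref{old}) cannot arise.

\subsection{Closed form}

We have $V_\mu\otimes V_\mu=t_{\alpha\beta}\,\gamma_\alpha\otimes\gamma_\beta$, with
$t_{\alpha\beta}=z^2\delta_{\alpha\beta}-z(n_\alpha q_\beta+q_\alpha n_\beta)+n^2q_\alpha q_\beta$.
Put $q_\perp=q-zn/n^2$. Since $n\cdot k=-z$, one finds $t_{\alpha\beta}k_\beta=z^2p_\alpha+(q\cdot k)\,n^2q_{\perp\alpha}$, and therefore
\begin{align}
V_\mu V_\mu&=(D-2)z^2+n^2q^2,\nonumber\\
V_\mu\slashed kV_\mu&=z^2\big[2\slashed p-(D-2)\slashed k\big]
+\big[(p^2+m^2)-q^2-(k^2+m^2)\big]n^2\slashed q_\perp-n^2q^2\slashed k .
\label{algebra}
\end{align}
The term proportional to $k^2+m^2$ gives an odd integrand. In the terms proportional to $q^2$ we integrate over $k$, so that $\slashed q_\perp+\slashed k\to\slashed p$. In the others we introduce a Feynman parameter and shift $q=\ell+xp$, which gives $z=\ell\cdot n$. With $\Delta=x(1-x)p^2+xm^2$,
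\begin{equation}
\frac{\Sigma_0}{e^2}=Q_pT+\int_0^1dx\,\Big\{m(D-2)I-i\slashed p\Big[\big(2-(D-2)(1-x)\big)I+(p^2+m^2)\,xJ\Big]\Big\},
\label{reduced}
\end{equation}
\begin{equation}
T=n^2\int_\ell\frac{F^2}{\ell^2+m^2},\qquad
I=\int_\ell\frac{2-2\cos z}{(\ell^2+\Delta)^2},\qquad
J=n^2\int_\ell\frac{F^2}{(\ell^2+\Delta)^2}.
\end{equation}

By (\ref{notation}) these are Fourier transforms of propagators, evaluated on the line. We define $X=|n|\sqrt\Delta$, $M=m|n|$ and
\begin{equation}
\cL=\frac2\epsilon+\ln\big(\pi e^{\gE}\mu^2n^2\big),\qquad
h(X)=K_0(X)+\ln\frac X2+\gE=O(X^2\ln X).
\end{equation}
The massless propagator on the line is
\begin{equation}
G(u)=\int_q\frac{e^{iuz}}{q^2}=G(1)\,u^{2-D},\qquad
n^2G(1)=\frac{\Gamma(\frac D2-1)}{4\pi^{D/2}}\,(\mu|n|)^{\epsilon}=\frac{\epsilon\cL}{8\pi^2}+O(\epsilon^2).
\label{G}
\end{equation}
In $D=4$ the transforms of $(\ell^2+m^2)^{-1}$ and $(\ell^2+\Delta)^{-2}$ are $uMK_1(uM)\,G(u)$ and $K_0(uX)/8\pi^2$. Using $\int_0^1(1-u)u^{2-D}du=-1/[\epsilon(1-\epsilon)]$ we obtain
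\begin{align}
(4\pi)^2T&=-4\cL-8-8\tau,&\tau&=\int_0^1du\,\frac{1-u}{u^2}\big[1-uMK_1(uM)\big],\nonumber\\
(4\pi)^2I&=2\cL-4h(X),&(4\pi)^2J&=4n^2\int_0^1du\,(1-u)K_0(uX).
\end{align}
We insert these in (\ref{reduced}), keep the terms $\epsilon\cL\to2$, and write $-i\slashed p=m-Q_p$ in front of $I$. With $g=e^2/(4\pi)^2=\alpha/4\pi$,
\begin{equation}
\Sigma_0=g\Big[Q_p\,(N_1-6\cL-10)+mN_2-i\slashed p\,(p^2+m^2)\,n^2N_3\Big],
\label{S0closed}
\end{equation}
\begin{align}
N_1&=8\int_0^1dx\,x\,h(X)-8\tau,\qquad
N_2=6\cL-2-8\int_0^1dx\,(1+x)\,h(X),\nonumber\\
N_3&=4\int_0^1dx\,x\int_0^1du\,(1-u)K_0(uX).
\label{N}
\end{align}
So the Wilson line alone already makes the UV pole local for every $\theta$, although the logarithm in $\cL$ remains.

It remains to evaluate (\ref{zeta}). Its $q^2$ term vanishes in dimensional regularization, and $z^2$ acts as $-\partial_u^2$ on (\ref{G}). Thus
\begin{equation}
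\zeta=-(D-2)^2(D-1)\,n^2G(1)\int_0^1du\,w(u)\,u^{-D}
=-12\Big(1-\frac{4\epsilon}3\Big)\frac{\epsilon\cL}{8\pi^2}\Big(\frac1{8\epsilon}+\frac{13}{48}\Big)
=-\frac{3\cL+5}{(4\pi)^2},
\label{zetaval}
\end{equation}
up to $O(\epsilon)$. In (\ref{Sigma0}) this cancels the pole, the logarithm and the constant that multiply $Q_p$. For all $\theta$ and $m$ we are left with
\begin{equation}
\Sigma=g\Big[(i\slashed p+m)N_1+mN_2-i\slashed p\,(p^2+m^2)(\theta p)^2N_3\Big].
\label{full}
\end{equation}
The functions $N_1$ and $N_3$ are finite, and $\cL$ survives only in the term proportional to $m$.

For $m=0$ we have $\tau=0$ and $X=\sqrt{x(1-x)y}$, where $y=p^2(\theta p)^2$. Symmetry under $x\to1-x$ gives $\Sigma=-ig\slashed p\,\Phi(y)$, with
\begin{equation}
\Phi(y)=\int_0^1dx\,\Big[-4h(X)+2y\int_0^1du\,(1-u)K_0(uX)\Big].
\label{Phi}
\end{equation}
To bring this to spectral form we use
\begin{equation}
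K_0(c\sqrt y)=\frac12\int_0^\infty ds\,\frac{J_0(c\sqrt s)}{s+y},\qquad
h(c\sqrt y)=\frac y2\int_0^\infty ds\,\frac{1-J_0(c\sqrt s)}{s(s+y)} .
\end{equation}
The first formula is a standard Hankel transform. The second follows from it, since both sides vanish at $y=0$ and have the same derivative in $y$. All integrals converge absolutely, so we may integrate over $x$ and $u$ first, by means of
\begin{equation}
\int_0^1dx\,J_0\big(2b\sqrt{x(1-x)}\big)=\int_0^1dt\,\cos bt,\qquad
\int_0^1du\,(1-u)\cos ubt=\frac{1-\cos bt}{b^2t^2}.
\end{equation}
This gives our main result, valid for every $\theta^{\mu\nu}$:
\begin{equation}
\boxed{\;\Sigma=-i\slashed p\,\frac{e^2}{(4\pi)^2}\,\Phi\big(p^2(\theta p)^2\big),\qquad
\Phi(y)=y\int_0^\infty ds\,\frac{\rho(s)}{s(s+y)}\;}
\label{main}
\end{equation}
\begin{equation}
\rho(s)=\int_0^1dt\,\Big(\frac4{t^2}-2\Big)(1-\cos bt)=4b\,{\rm Si}(b)+4\cos b+\frac{2\sin b}{b}-6,\qquad b=\frac{\sqrt s}2 .
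\label{rho}
\end{equation}
From $1-\cos bt\le b^2t^2/2$ and $\int_0^\infty dt\,(1-\cos bt)/t^2=\pi b/2$ we get
\begin{equation}
0<\rho(s)<\min\Big(\frac{5s}{12},\ \pi\sqrt s\Big),\qquad s>0.
\label{bounds}
\end{equation}
The integral in (\ref{main}) therefore converges and $\Phi(0)=0$. No counterterm has been used, $\mu$ has disappeared, and $\Sigma\to0$ both for $\theta\to0$ and for $\theta p\to0$ at fixed $\theta$. The map commutes with $\gamma_5$, so the same result holds for a Weyl neutrino.

\subsection{Absence of power divergences}

Dimensional regularization hides power divergences, and a Wilson line has one proportional to its length. We therefore repeat the massless calculation in $D=4$ with the photon propagator $\mathcal D=R(q^2/\Lambda_{\rm UV}^2)/q^2$. Here $R$ is any smooth, rapidly decreasing function with $R(0)=1$. This cutoff is gauge invariant, because it changes only the term of the mapped action that is quadratic in $f_{\mu\nu}$.

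Expand $V_\mu Q_k^{-1}V_\mu$ in powers of $p$ at fixed $n$. The terms of order $p^0$ and $p^2$ are odd in $q$. After symmetrizing in $q$ and removing the term of order $p$, the integrand of (\ref{Sigma0}) is locally integrable and is $O(F^2/q^4)$ at large $q$. This remainder converges absolutely, so it does not depend on the regulator. Rescaling $q$ by $|p|$ shows that it is $O(|p|^3\ln|p|)$ for small $p$. By (\ref{S0closed}) it must then equal $-ig\slashed p\,\Phi$.

The term of order $p$ follows from (\ref{algebra}) by averaging over the direction of $q_\perp$. It is $ie^2\slashed p\,C$, with
\begin{equation}
C=\int_q\mathcal D\,F^2\Big(n^2-\frac43\frac{z^2q_\perp^2}{q^4}\Big)
=n^2\int_0^1du\,\big[2(1-u)-u(1-u^2)^2\big]G(u),
\label{C}
\end{equation}
where now $G(u)=\int_q\mathcal D\cos uz$. The first term on the right is (\ref{notation}). To check the second, average over the directions of $q$. The moments $c_j=\langle(\hat q\cdot\hat n)^{2j}\rangle$ obey $c_{j+1}=c_j(2j+1)/(2j+4)$. The coefficient of $n^2(-q^2n^2)^jc_j/(2j)!$ is then $8/[(2j+2)(2j+4)(2j+6)]$ both in $\frac43F^2z^2q_\perp^2/q^4$ and in $n^2\int_0^1du\,u(1-u^2)^2\cos uz$.

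In (\ref{zeta}) the factor $n^2q^2$ acts as $-\partial_u^2-3u^{-1}\partial_u$, so $\zeta=-3n^2\int_0^1du\,v\,(uG')'$ with $v=w/u$. Integrating twice by parts, with $v(1)=v'(1)=-13/48$, gives
\begin{equation}
2\zeta=n^2\int_0^1du\,\Big(2-3u+\frac{27}8u^2\Big)G(u)+\frac{13}8\,n^2\big[G'(1)-G(1)\big].
\end{equation}
The terms $2$ and $-3u$ carry the linear and the logarithmic divergence. Both cancel against (\ref{C}):
\begin{equation}
C-2\zeta=n^2\int_0^1du\,\Big(-\frac{27}8u^2+2u^3-u^5\Big)G(u)+\frac{13}8\,n^2\big[G(1)-G'(1)\big]
\;\longrightarrow\;\frac9{(4\pi)^2}.
\end{equation}
In the last step $\Lambda_{\rm UV}\to\infty$. The function $u^2n^2G(u)$ is uniformly bounded and tends to $1/4\pi^2$, while $n^2G'(1)\to-2/4\pi^2$.

Every such cutoff thus gives $\Sigma=ig\slashed p\,(9-\Phi)$, which differs from (\ref{main}) only by a finite normalization of $\chi$, independent of $\theta$, $p$ and $R$. This also explains the three coefficients of $w$. The first removes the linear divergence, the second removes the logarithmic one together with its UV/IR partner, and the third sets the residue to one in dimensional regularization.

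\subsection{Dispersion relations}

By (\ref{main}), the massless propagator to order $e^2$ is
\begin{equation}
\mathcal S(p)=-i\slashed p\left[\frac1{p^2}+g\int_0^\infty\frac{d\sigma}{\sigma}\,
\frac{\rho\big(\sigma(\theta p)^2\big)}{p^2+\sigma}\right].
\label{KL}
\end{equation}
For space-like and light-like $\theta$, the cases compatible with unitarity \cite{GM,AGM}, $|\theta p|$ is independent of the ordinary and the light-front energy, respectively. We can then continue in $p^2$ at fixed $|\theta p|$, and time-like momenta correspond to $y<0$. Equation (\ref{KL}) becomes a K\"all\'en-Lehmann representation with a pole on the light cone and a positive neutrino-photon continuum inside it.

Let us now compare different maps. We allow any SW map linear in the neutrino whose kernels are, like those of (\ref{chi}) and of the standard map, polynomials in the momenta times superpositions of Moyal phases. Its neutrino field is $\chi'(p)=\chi(p)+e\int_qW_\mu a_\mu(q)\chi(k)+O(e^2)$, for some kernel $W_\mu$. Every additional graph in $\langle\chi'\overline\chi'\rangle$ lacks at least one external propagator, so
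\begin{equation}
\mathcal S'=Q_p^{-1}-Q_p^{-1}\Sigma\,Q_p^{-1}+e^2\big(B_1Q_p^{-1}+Q_p^{-1}B_2+B_3\big)+O(e^4).
\label{other}
\end{equation}
Each $B_i$ is an integral of a polynomial times phases $e^{iuz}$, divided by $q^2$ or by $q^2(k^2+m^2)$. At fixed $n$ the first kind is polynomial in $p$. After Feynman parametrization the second kind is nonpolynomial in $p$ only through $\Delta$, and is at most logarithmic at $\Delta=0$. Hence the $B_i$ have no poles. No choice of map produces a new pole at order $e^2$, and none changes the coefficient of the double pole at $p^2=-m^2$, which is the mass shift. This agrees with the on-shell equivalence of \cite{MTY2}.

The poles (\ref{oldpoles}) thus arise only when the one-loop term is iterated at momenta where it is as large as the tree term. With our map they do not arise even then. The resummed inverse propagator is $i\slashed p\,(1-g\Phi)$, and (\ref{main}) gives
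\begin{equation}
{\rm Im}\,\Phi(y)={\rm Im}\,y\int_0^\infty ds\,\frac{\rho(s)}{|s+y|^2},\qquad
{\rm Im}\,\Phi(-s\pm i0)=\pm\pi\rho(s).
\label{Im}
\end{equation}
Since $\rho>0$, the factor $1-g\Phi$ has no zero at time-like momenta and none at nonreal $y$ on the physical sheet. This holds for any value of the coupling and excludes both sets in (\ref{oldpoles}).

\subsubsection{The low-energy regime: $|y|\ll1$}

Put $\lambda=\ln(\sqrt y/2)+\gE$. Expanding $K_0$, the two terms of (\ref{Phi}) give $y\,[(\lambda-1)/6-5/36]$ and $y\,(5/2-\lambda)$. Hence
\begin{equation}
\Phi(y)=\frac{5y}{12}\Big(\ln\frac4y-2\gE+\frac{79}{15}\Big)+O(y^2\ln y).
\end{equation}
For $\theta$ in the $(1,2)$ plane, $y=p^2p_r^2/\Lambda_{\rm NC}^4$. The correction decouples as $\Lambda_{\rm NC}^{-4}\ln\Lambda_{\rm NC}$, and it vanishes at $p_r=0$, where the standard result is singular.

\subsubsection{The high-energy regime: $y\gg1$}

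For large $s$, $\rho=\pi\sqrt s-6+O(s^{-1/2})$, so that
\begin{equation}
\Phi(y)=\pi^2\sqrt y-6\ln y+O(1).
\end{equation}
On the positive axis $\Phi$ increases monotonically, and $\Phi<\pi^2\sqrt y$ by (\ref{bounds}). Therefore $1-g\Phi$ has exactly one zero. It lies at space-like momentum with $|p||\theta p|>4/(\pi\alpha)\simeq174$, and recedes to infinity as $\theta\to0$. Like a Landau pole, it is absent from (\ref{KL}) and marks the end of the one-loop approximation. At such momenta, multiple photon exchange between the two Wilson lines is known to be unsuppressed \cite{GHI,RV}.

\subsubsection{Massive neutrinos}

On the mass shell $X=xM$, and only $N_2$ contributes to the position of the pole in (\ref{full}). Thus $m_*=m(1+gN_2)$. The logarithm in $h$ can be integrated explicitly, giving
\begin{equation}
m_*=m_\infty\Big[1-\frac{2\alpha}{\pi}\int_0^1dx\,(1+x)\,K_0\big(xm|\theta p|\big)\Big],\qquad
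m_\infty=m\Big[1+6g\Big(\frac2\epsilon-\gE+\ln\frac{4\pi\mu^2}{m^2}\Big)+8g\Big].
\label{mass}
\end{equation}
The pole in $m_\infty$ is removed by a local mass counterterm. The two limits of (\ref{mass}) are
\begin{equation}
m_*\simeq m_\infty\Big[1+\frac{3\alpha}\pi\Big(\ln\frac M2+\gE-\frac56\Big)\Big]\quad(M\ll1),\qquad
m_*\simeq m_\infty-\frac{\alpha}{|\theta p|}\quad(M\gg1).
\label{masslimits}
\end{equation}
These formulas provide two checks of (\ref{full}). The shift $m_\infty-m$ is twice that of ordinary QED, finite part included, as the planar graph of an adjoint fermion requires (cf.\ \cite{SS}). The term $-\alpha/|\theta p|$ is the Coulomb energy of charges $\pm e$ at the ends of the dipole.

By (\ref{other}), $m_*$ is the same for all maps. For $m\neq0$ no map can therefore remove the term $\ln|\theta p|$ in (\ref{masslimits}), so the restriction to $m=0$ in (\ref{main}) is necessary.

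For $\theta$ in the $(1,2)$ plane the dispersion relation is $E^2=\vec p^{\;2}+m_*^2(p_r)$. The group velocity satisfies
\begin{equation}
{\rm v}^2=1-\frac{m_*^2}{E^2}\Big(1-2\eta-\eta^2\frac{m_*^2}{p_r^2}\Big),\qquad
\eta=\frac{d\ln m_*}{d\ln p_r}=\frac{2\alpha}\pi\int_0^1dx\,(1+x)\,xMK_1(xM).
\end{equation}
Since $0<XK_1(X)<1$, we have $0<\eta<3\alpha/\pi$. Thus ${\rm v}<1$ at all energies whenever $p_r>0.0071\,m_*$. The logarithm can push ${\rm v}$ above one only inside this narrow tube around the $x^3$ direction, and the tube disappears with the mass.

\section{Phenomenology: energy dependence of $\Delta m^2$}

Equation (\ref{masslimits}) has a consequence for oscillations. For $m|\theta p|\ll1$ all mass eigenstates scale in the same way, so at one loop
\begin{equation}
\frac{\Delta m^2(p)}{\Delta m^2(p')}=1+\frac{6\alpha}{\pi}\ln\frac{|\theta p|}{|\theta p'|}.
\end{equation}
This is an increase of $1.4\%$ per e-fold of energy, independent of $\Lambda_{\rm NC}$. Between 4 MeV and 20 GeV, at fixed direction, it amounts to $12\%$. For comparison, in normal ordering Daya Bay finds $\Delta m^2_{32}=(2.466\pm0.060)\times10^{-3}\,{\rm eV}^2$ with reactor antineutrinos \cite{DB}, and IceCube finds $(2.41\pm0.07)\times10^{-3}\,{\rm eV}^2$ with atmospheric neutrinos \cite{IC}. Their ratio is $0.98\pm0.04$.

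This comparison shows that existing data are sensitive to an effect of this size, but it is not a bound. It assumes that the model (\ref{action}) holds beyond the scale $1/|\theta p|$, and it neglects the electroweak sector, the running of $\alpha$ and the average over directions.

\section{Conclusions}

With the SW map (\ref{chi0}), (\ref{chi}), the one-loop self-energy of a massless neutrino reduces to the single function (\ref{main}). The absence of UV and UV/IR terms, known before for a special $\theta$ or for vanishing on-shell coupling, now holds for every $\theta$ at the full coupling and includes power divergences. The limits $\theta\to0$ and $\theta p\to0$ both return the free propagator. The modes (\ref{oldpoles}) are absent, which confirms the conjecture of \cite{T} that SW map freedom can remove them. For a massive neutrino the only UV/IR singularity left is the one in the pole mass, and it is common to all maps.

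The scope of these results is as follows.\\
- They hold at one loop. The map exists to all orders in $e$, but we have not shown that it, or an extension of it, gives finite higher loops.\\
- The weight $w$ was chosen to produce the cancellation. Its coefficients are independent of the regulator, of $\mu$, of $m$ and of $\theta$, and they do not affect the density (\ref{rho}).\\
- Resummation of the one-loop term is meaningful only for $|p||\theta p|\ll4/(\pi\alpha)$, where $|p|=\sqrt{|p^2|}$. This region contains the massless shell at every energy.\\
- The photon sector is unchanged. Its quadratic UV/IR mixing is present on shell \cite{MTY2} and needs another remedy, such as supersymmetry \cite{MST,MTY1}.

\end{document}
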